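\documentclass[a4paper, UKenglish]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Nearly Tight Density Bounds for Pinwheel Covering and Packing with Large Periods}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\usepackage{amsfonts}
\usepackage{cite}
\usepackage{tikz}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\density}{\mathrm D}
\newcommand{\iu}{\mathrm i}

\begin{document}

\maketitle

\begin{abstract}
Pinwheel covering asks for a perpetual assignment of a daily task to agents in which the working days of agent $i$ are at least $a_i$ apart.
Kawamura and Kobayashi (2026) and Mishra (2026) showed that this is possible whenever the density $\sum_i 1/a_i$ is at least $1.264\ldots$, a constant forced by instances with short periods.
We prove that if all periods are at least $m$, then density $1 + O((\log m)^4/m)$ suffices, whereas density $1 + (\log m)^{1/2-\varepsilon}/m$ does not for large $m$.
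The same bounds hold for the gap below $1$ in the packing version, which was known only to lie between $\Omega(1/m)$ and $O(1/\sqrt m)$.
In particular, Kawamura's conjecture on the packing threshold in terms of the smallest period is false.
The proofs use no computer search.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A team of $k$ agents has to keep a post staffed forever, with one agent on duty each day.
Agent $i \in [k] = \{1, \ldots, k\}$ needs rest between duties:
its working days must be at least $a_i$ days apart, where $a_i$ is its \emph{period}.
Finding such an assignment is the problem of \emph{pinwheel covering} \cite{KKK25},
first studied under the name \emph{point patrolling} \cite{KS20}.

Formally, an \emph{instance} is a nonempty array $A = (a_i)_{i \in [k]}$ of positive integers.
It is \emph{covering-schedulable} if some \emph{schedule} $S \colon \Zset \to [k]$ satisfies, for every $i \in [k]$:
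\begin{quote}
any two distinct elements of $S^{-1}(i)$ differ by at least $a_i$.
\end{quote}
For example, $(2, 4, 4)$ is scheduled by repeating $1, 2, 1, 3$.
Since agent $i$ covers at most a fraction $1/a_i$ of the days, the \emph{density}
\begin{equation*}
\density(A) = \sum_{i \in [k]} \frac{1}{a_i}
\end{equation*}
of a covering-schedulable instance is at least $1$.
Kawamura and Kobayashi \cite[Theorem 1]{KK26} and, independently, Mishra \cite{Mis26} proved with computer assistance that density at least
$\alpha^* = \sum_{j \geq 0} 1/(2^j + 1) = 1.264\ldots$
is sufficient.
The unschedulable instances $(2, 3, 5, \ldots, 2^j + 1)$ of \cite{KS20} show that no smaller constant works for all instances.
But they rely on very short periods, and one may ask how much of the surplus $\alpha^* - 1$ is needed when all periods are at least $m$.
We know of no earlier guarantee, for covering or for the packing version below, that comes closer to $1$ than order $1/\sqrt m$ \cite{GJK24, KKK25}.
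We show that a surplus of almost $1/m$ is enough:

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for every integer $m \geq 2$, every instance $A$ with all periods $\geq m$ and
$\density(A) \geq 1 + C (\log m)^4 / m$
is covering-schedulable.
\end{theorem}

The theorem holds as stated for real periods too.
It is natural to hope that the logarithmic factor can be removed, but it cannot:

\begin{theorem}\label{thm:lower}
For every $\varepsilon > 0$ and all sufficiently large $m$, there is an instance $A$ with all periods $\geq m$ and
$\density(A) \geq 1 + (\log m)^{1/2 - \varepsilon} / m$
that is not covering-schedulable.
\end{theorem}

Thus the optimal surplus is $(\log m)^{\Theta(1)}/m$.
We have not been able to determine the exponent of the logarithm, which is left between $1/2$ and $4$.
Our constants are large, so Theorem~\ref{thm:upper} improves on $\alpha^*$ only for large $m$, and the instances in Theorem~\ref{thm:lower} are enormous.

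Section~\ref{sec:upper} constructs the schedules, by a randomized rounding in which the error made by each agent is shared out, frequency by frequency, among the agents not yet rounded.
Section~\ref{sec:lower} gives the unschedulable instances.
Both sections treat covering and packing together.

\subsection*{Related Work: Packing Version}

An instance is \emph{packing-schedulable} \cite{Hol89} if some $S \colon \Zset \to [k]$ satisfies, for every $i \in [k]$:
\begin{quote}
every interval of $a_i$ consecutive days meets $S^{-1}(i)$.
\end{quote}
Here density at most $1$ is necessary, and Kawamura \cite{Kaw26} proved that density at most $\frac56$ is sufficient.
When all periods are at least $m$, density $1 - O(1/\sqrt m)$ suffices \cite{GJK24}.
The sharpest version of this that we know is $1 - \frac{1 + \ln 2}{1 + \sqrt m} - \frac{3}{2m}$, due to Kawamura, Kobayashi, and Kusano \cite{KKK25}; see \cite{MRK25} for an account.
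In the other direction, one period $m$, together with $m - 1$ periods $m + 1$ and any further period, is unschedulable.
Kawamura \cite{Kaw25, Kaw26} conjectured that these are the worst cases, that is, that an instance with smallest period $m$ is packing-schedulable if
\begin{equation}\label{eq:conjecture}
\density(A) \leq 1 - \frac{m - 1}{m (m + 1)}.
\end{equation}
For $m = 2, 3$ this is the $\frac56$ bound.
Fujiwara, Gutowski, Ouchi, and Wolff \cite{FGOW26} recently confirmed it for $m = 4$, improving on Mishra, Rho, and Kleinberg \cite{MRK25}.
Our results for packing are the mirror images of those for covering:

\begin{theorem}\label{thm:packing}
\begin{enumerate}
\item There is a constant $C$ such that, for every integer $m \geq 2$, every instance $A$ with all periods $\geq m$ and $\density(A) \leq 1 - C (\log m)^4/m$ is packing-schedulable.
\item For every $\varepsilon > 0$ and all sufficiently large $m$, there is an instance $A$ with all periods $\geq m$ and $\density(A) \leq 1 - (\log m)^{1/2 - \varepsilon}/m$ that is not packing-schedulable.
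\end{enumerate}
\end{theorem}

The instances in the second part have density below $1 - 1/m$, so they refute the conjecture \eqref{eq:conjecture}.

Several ingredients of our proofs have precedents.
The removal of long periods in Section~\ref{sec:days} is the folding of \cite{GSW22, Kaw26, KKK25}.
Giving each agent a random phase in continuous time, and then matching the resulting times to days, goes back at least to Kempe, Schulman, and Tamuz \cite{KST18}.
The potential in Section~\ref{sec:tolerances} is modelled on the log-determinant argument for online leverage scores \cite{CMP16}.
Section~\ref{sec:lower} uses two-parameter Haar functions, as in Roth's work on discrepancy \cite{Rot54}, and a dyadic form of the Littlewood--Paley theory of lacunary directions \cite{NSW78}.

\section{Constructing Schedules}
\label{sec:upper}

Figure~\ref{fig:outline} shows how the proofs fit together.
Throughout, $O(\cdot)$ and $\lesssim$ hide absolute constants.
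We first solve a problem in continuous time, whose unit will correspond to about $m$ days.
Agent $i$ carries a \emph{clock} $P_i \colon \Rset \to \Rset$ and works whenever the clock shows an integer.

\begin{lemma}\label{lem:clocks}
Let $n = 2^L \geq 32$, let $k \leq n$, and let $b_1, \ldots, b_k \in [1, 2]$.
There are \emph{tolerances} $\sigma_i \in [\frac1n, \frac1{32}]$ with $\sum_i \sigma_i = O(L^4)$ and the following property.
For any \emph{rates} $\rho_i \in \frac{1}{2n} \Zset$ with $|b_i \rho_i - 1| \leq 2 \sigma_i$, there are continuously differentiable clocks $P_i$ such that, writing $\rho = \sum_i \rho_i$,
\begin{enumerate}
\item[(a)] $\frac13 \leq P_i'(t) \leq 2$ and $|P_i(t + b_i) - P_i(t) - b_i \rho_i| \leq \sigma_i$ for all $i$ and $t$, and
\item[(b)] $\sum_i \bigl( \lfloor P_i(t') \rfloor - \lfloor P_i(t) \rfloor \bigr) = \rho \cdot (t' - t) + O(L^4)$ whenever $t \leq t' \leq t + 3$.
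\end{enumerate}
\end{lemma}

Note that (a) gives $|P_i(t + b_i) - P_i(t) - 1| \leq 3 \sigma_i$.
Hence the \emph{working times} $x_r = P_i^{-1}(r)$, $r \in \Zset$, of agent $i$ satisfy
\begin{equation}\label{eq:gaps}
|x_{r + 1} - x_r - b_i| \leq 9 \sigma_i,
\qquad \text{and in particular} \qquad
\tfrac12 < x_{r + 1} - x_r < 3.
\end{equation}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[>=latex,
  box/.style={draw, rectangle, inner sep=6pt},
  lab/.style={midway, below, font=\scriptsize}]
\node[box] (u) at (0,0) {Theorems \ref{thm:upper}, \ref{thm:packing}(1)};
\node[box] (c) at (4.9,0) {Lemma \ref{lem:clocks}};
\node[box] (t) at (9.4,0) {Lemmas \ref{lem:tolerances}, \ref{lem:error}};
\node[box] (l) at (0,-1.2) {Theorems \ref{thm:lower}, \ref{thm:packing}(2)};
\node[box] (i) at (4.9,-1.2) {Lemma \ref{lem:instance}};
\node[box] (h) at (9.4,-1.2) {Lemma \ref{lem:haar}};
\draw[->] (c) -- node[lab] {Section \ref{sec:days}} (u);
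\draw[->] (t) -- node[lab] {Section \ref{sec:rounding}} (c);
\draw[->] (i) -- node[lab] {Section \ref{sec:lower}} (l);
\draw[->] (h) -- node[lab] {Section \ref{sec:separating}} (i);
\end{tikzpicture}
\caption{Dependencies among the statements.}
\label{fig:outline}
\end{center}
\end{figure}

\subsection{From Clocks to Days (Proof of Theorems~\ref{thm:upper} and \ref{thm:packing}(1) Assuming Lemma~\ref{lem:clocks})}
\label{sec:days}

We allow real periods.
For covering, consecutive working days of agent $i$ must be at least $a_i$ apart.
For packing, they must be at most $a_i$ apart, and must continue forever in both directions.

We begin by folding the periods into $[m, 2m]$.
For $j = \ldots, 3, 2, 1$ in this order, consider the agents with periods in $(2^j m, 2^{j + 1} m]$.
If their number is odd, discard one (for covering) or duplicate one (for packing).
Sort them, pair up neighbours, and replace each pair of periods $a \leq a'$ by the single period $a'/2$ (for covering) or $a/2$ (for packing).
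A schedule for the new instance yields one for the old, by letting the two agents of each pair take turns.
Each pair changes the density by $1/a - 1/a'$, and these changes add up to at most $1/(2^{j + 1} m)$.
The odd agent changes it by at most $1/(2^j m)$.
So the total change over all $j$ is at most $2/m$, which we absorb in the constant $C$.

We may now assume $k \leq 2m$: for covering, $2m$ agents can simply work in rotation, and for packing, the density is at most $1$.
Apply Lemma~\ref{lem:clocks} to $b_i = a_i/m$, with $n$ the least power of two that is at least $\max\{32, 2m\}$.
Since $\sigma_i / b_i \geq 1/(2n)$, we can choose rates with
\begin{equation*}
b_i \rho_i \in [1 - 2 \sigma_i, 1 - \sigma_i] \ \text{ for covering},
\qquad
b_i \rho_i \in [1 + \sigma_i, 1 + 2 \sigma_i] \ \text{ for packing}.
\end{equation*}
In both cases $\rho = m \density(A) + O(L^4)$.
List the working times of all agents in increasing order, breaking ties arbitrarily, and assign consecutive days to consecutive entries.
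By (b) and \eqref{eq:gaps}, consecutive working times $x < x'$ of an agent receive days that are $\rho \cdot (x' - x) + O(L^4)$ apart.

For covering, (a) gives $P_i(x + b_i) \leq P_i(x) + 1$, so $x' - x \geq b_i$.
The distance in days is then at least $(m \density(A) - O(L^4)) \, b_i$, which is at least $m b_i = a_i$ if $C$ is large enough, as $L = O(\log m)$.
For packing, we likewise have $x' - x \leq b_i$, and the distance is at most $(m \density(A) + O(L^4)) \, b_i \leq a_i$.
\qed

\subsection{Choosing the Tolerances}
\label{sec:tolerances}

A clock can be perturbed by a wave of frequency $\omega$, without much harm to (a), if the wave is nearly $b_i$-periodic, that is, if $\sin(\pi b_i \omega)$ is small.
The errors caused by rounding this clock are concentrated at the same frequencies.
We will describe both facts by a single function $R_i$.

For $\Omega \in \{1, 2, 4, \ldots, n\}$, call $U_\Omega = \{\omega \in \Rset : \Omega/8 \leq |\omega| \leq \Omega/2\}$ a \emph{band}.
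The functions below depend on both $\Omega$ and $\omega \in U_\Omega$, and $\int_U$ stands for $\sum_\Omega \int_{U_\Omega} d\omega$.
Let
\begin{equation*}
Q_{b, \sigma} = \sqrt{(\sigma \Omega)^2 + \sin^2(\pi b \omega)}.
\end{equation*}
Once the agents have been numbered and given tolerances, we write
\begin{equation*}
\gamma_i = \sigma_i \Omega, \qquad
Q_i = Q_{b_i, \sigma_i}, \qquad
R_i = \frac{\gamma_i}{Q_i^2}, \qquad
R_{< i} = \sum_{j < i} R_j, \qquad
R_{\leq i} = R_{< i} + R_i.
\end{equation*}

\begin{lemma}\label{lem:tolerances}
Let $0 < \eta \leq \exp(-8\pi)$.
After renumbering the agents, we can find powers of two $\frac1{32} \geq \sigma_1 \geq \cdots \geq \sigma_k \geq \frac1n$ with $\sum_i \sigma_i = O(L^2/\eta)$, and an integer $B \in [k]$ with $B = O(L/\eta)$, such that for all $i > B$ and $j \leq i$,
\begin{equation}\label{eq:load}
\int_U \frac{1}{Q_j^2 R_{< i}} \leq \eta
\qquad \text{and} \qquad
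R_i \leq R_{< i} \ \text{ everywhere}.
\end{equation}
\end{lemma}

\begin{proof}
We put the agents on a list one at a time.
Let $R$ be the sum of $R_j$ over the agents listed so far, and call $\int_U 1/(Q_{b, \sigma}^2 R)$ the \emph{load} of $(b, \sigma)$.
Loads only decrease as the list grows.

Start with any $B$ agents, and give them tolerance $\frac1{32}$.
For this tolerance, $Q_{b, \sigma}$ is within a constant factor of $\Omega$.
So $R \gtrsim B/\Omega$, and every $(b, \frac1{32})$ has load $O(L/B)$.
This is at most $\eta$ for some $B = O(L/\eta)$.
(If there are not that many agents, take $B = k$ and stop.)

Now set $\sigma = \frac1{32}$, and repeat the following while $\sigma > \frac1n$.
If some unlisted agent, with period $b$, is such that $(b, \sigma/2)$ has load $> \eta$, list it with tolerance $\sigma$.
Otherwise, halve $\sigma$.
When $\sigma$ reaches $\frac1n$, list all remaining agents with that tolerance.
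At all times, $(b, \sigma)$ has load $\leq \eta$ for every unlisted agent.
This proves the first part of \eqref{eq:load}.
Moreover, since $Q_{b, \sigma/2}^2 \geq Q_{b, \sigma}^2/4$,
\begin{equation}\label{eq:loadlower}
\int_U \frac{1}{Q_i^2 R_{< i}} \geq \frac{\eta}{4}
\qquad \text{if $i > B$ and $\sigma_i > \tfrac1n$}.
\end{equation}

For $j \leq i$, the derivative of $\log Q_j^2$ in $\omega$ is at most $4\pi/Q_j \leq 4\pi/\gamma_i$ in absolute value.
The same bound therefore holds for $\log R_{< i}$.
So $1/(Q_i^2 R_{< i})$ varies by a factor of at most $\exp(8\pi)$ on any interval of length $\gamma_i$ in $U_\Omega$.
Every point of $U_\Omega$ lies in such an interval, and so
$R_i/R_{< i} = \gamma_i/(Q_i^2 R_{< i}) \leq \exp(8\pi) \, \eta \leq 1$.
This is the second part of \eqref{eq:load}.

Finally, let $\Phi_i = \int_U \Omega^{-1} \log R_{\leq i}$.
Every $R_j$ takes values in $[\frac{1}{2n}, n]$, and $\int_U \Omega^{-1} = O(L)$, so $\Phi_k - \Phi_B = O(L^2)$.
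Using $\log(1 + x) \geq x/2$ for $x \in [0, 1]$, we get for each $i$ in \eqref{eq:loadlower} that
\begin{equation*}
\Phi_i - \Phi_{i - 1} \geq \frac12 \int_U \frac{R_i}{\Omega R_{< i}} = \frac{\sigma_i}{2} \int_U \frac{1}{Q_i^2 R_{< i}} \geq \frac{\sigma_i \eta}{8}.
\end{equation*}
These agents thus have total tolerance $O(L^2/\eta)$, and the others contribute at most $B + 1$.
\end{proof}

\subsection{The Error of a Single Agent}
\label{sec:error}

We write $e(x) = \exp(2 \pi \iu x)$ and $\hat f(\omega) = \int f(x) e(-\omega x) \, dx$.
Fix a band $U_\Omega$ and a number $\gamma \in (0, 1]$.
For functions $F$ and $W \geq 0$ on the band, let $F \prec W$ mean that
\begin{equation*}
|F^{(r)}(\omega)| \lesssim \gamma^{-r} W(\omega) \qquad \text{for all $\omega \in U_\Omega$ and $r = 0, 1, 2$}.
\end{equation*}
Such relations can be multiplied, and any number of them with a common implied constant can be added.
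If $F > 0$ and $F \prec F$, then $1/F \prec 1/F$.
Clearly $\omega/\Omega \prec 1$ and $\Omega/\omega \prec 1$.
If $b \in [1, 2]$ and $\sigma \Omega \geq \gamma$, then $Q = Q_{b, \sigma} \geq \gamma$, and hence
\begin{equation}\label{eq:calculus}
\sin(\pi b \omega) \prec Q, \qquad
e(\pm b \omega) - 1 \prec Q, \qquad
Q^{\pm 2} \prec Q^{\pm 2}.
\end{equation}

\begin{lemma}\label{lem:error}
Let $b \in [1, 2]$, $\sigma \leq \frac1{32}$, $\gamma = \sigma \Omega \leq 1$, and $Q = Q_{b, \sigma}$.
Let $(x_r)_{r \in \Zset}$ be a random sequence such that $|x_{r + 1} - x_r - b| \leq 9 \sigma$ for all $r$, and $\Exp \sum_r g(x_r) \leq 2 \int g$ for all measurable $g \geq 0$.
Suppose that $\hat f$ is smooth, vanishes outside $U_\Omega$, and satisfies $\hat f \prec W$.
Then $Z = \sum_r f(x_r)$ satisfies
\begin{equation*}
|Z| \lesssim \int_{U_\Omega} \frac{W}{Q}
\qquad \text{and} \qquad
\Exp |Z|^2 \lesssim \gamma \int_{U_\Omega} \frac{W^2}{Q^2}.
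\end{equation*}
\end{lemma}

\begin{proof}
Define Schwartz functions $u$ and $v$ by
\begin{equation*}
\hat u = \hat f \cdot \frac{\gamma^2}{Q^2},
\qquad
\hat v = \hat f \cdot \frac{e(-b \omega) - 1}{4 Q^2}.
\end{equation*}
Since $|e(b \omega) - 1|^2 = 4 \sin^2(\pi b \omega)$, we have $f(x) = u(x) + v(x + b) - v(x)$.
Shifting the index in the last term gives
\begin{equation*}
|Z| = \Bigl| \sum_r u(x_r) + \sum_r \bigl( v(x_r + b) - v(x_{r + 1}) \bigr) \Bigr|
\leq \sum_r |u(x_r)| + \frac{1}{\sigma} \int_{-9\sigma}^{9\sigma} \sum_r |\sigma v'(x_r + b + z)| \, dz.
\end{equation*}
The hypotheses on $(x_r)$ are invariant under translation.
So it suffices to prove the two bounds for $\sum_r |g(x_r)|$, where $g$ is $u$ or $\sigma v'$.

In both cases $\hat g \prec \gamma W/Q$, by \eqref{eq:calculus} and $\gamma \leq Q$.
Let $w(x) = 1 + \gamma^2 x^2$.
Fourier inversion for $\hat g$ and $\hat g''$, and Plancherel's theorem for $\hat g$ and $\hat g'$, give
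\begin{equation*}
\sup_x w(x) |g(x)| \lesssim \gamma \int_{U_\Omega} \frac{W}{Q},
\qquad
\int_\Rset w |g|^2 \lesssim \gamma^2 \int_{U_\Omega} \frac{W^2}{Q^2}.
\end{equation*}
The points $x_r$ are more than $\frac12$ apart, so $\sum_r 1/w(x_r) \lesssim 1/\gamma$, and the first bound follows.
For the second, the Cauchy--Schwarz inequality gives
$(\sum_r |g(x_r)|)^2 \lesssim \gamma^{-1} \sum_r w(x_r) |g(x_r)|^2$,
and we take expectations.
\end{proof}

\subsection{Rounding the Agents One by One (Proof of Lemma~\ref{lem:clocks})}
\label{sec:rounding}

We apply Lemma~\ref{lem:tolerances} with $\eta = c/L^2$, for a small absolute constant $c > 0$ to be fixed below.
Then $B = O(L^3)$ and $\sum_i \sigma_i = O(L^4)$.
Let rates $\rho_i$ be given.

We will use Freedman's inequality \cite{Fre75}:
if real martingale differences $Y_i$ always satisfy $|Y_i| \leq y$, and their conditional variances always sum to at most $v$, then
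\begin{equation}\label{eq:freedman}
\Pr \Bigl[ \Bigl| \sum_i Y_i \Bigr| \geq \lambda \Bigr] \leq 2 \exp \Bigl( -\frac{\lambda^2}{2 v + 2 y \lambda} \Bigr).
\end{equation}

\subparagraph*{The Construction}
Fix a real even Schwartz function $\varphi$ such that $\hat\varphi$ equals $1$ on $[-\frac18, \frac18]$ and vanishes outside $[-\frac14, \frac14]$.
Let $\chi_\Omega(\omega) = \hat\varphi(\omega/(2\Omega)) - \hat\varphi(\omega/\Omega)$, which vanishes outside $U_\Omega$.
For $i > B$ and $j < i$, define a real even Schwartz function $K_{ji}$ by
\begin{equation*}
\hat K_{ji} = \sum_{\Omega \leq 1/\sigma_i} \chi_\Omega \frac{R_j}{R_{< i}}.
\end{equation*}
It specifies the share of agent $i$'s error that agent $j$ takes over.
With $\varphi_\sigma(x) = (2/\sigma) \varphi(2x/\sigma)$, summing over $j$ and then over $\Omega$ gives
\begin{equation}\label{eq:partition}
\sum_{j < i} K_{ji} = \varphi_{\sigma_i} - \varphi.
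\end{equation}

Let $\theta_1, \ldots, \theta_k$ be independent and uniform in $[0, 1)$.
For $j = k, k - 1, \ldots, 1$ in this order, define
\begin{equation*}
G_j = - \sum_{i > \max\{j, B\}} K_{ji} * E_i,
\qquad
P_j(t) = \rho_j t + G_j(t) + \theta_j,
\end{equation*}
where $E_i$ is the rounding error of agent $i$, defined as follows.
Call $i$ \emph{good} if $|G_i'(t)| \leq \frac18$ and $|G_i(t + b_i) - G_i(t)| \leq \sigma_i$ for all $t$.
Let $E_i = \lfloor P_i \rfloor - P_i + \frac12$ if $i$ is good, and $E_i = 0$ otherwise.

All $G_i$ and $E_i$ have period $2n$, because $2 n \rho_i \in \Zset$.
Since $\rho_i \in [\frac{15}{32}, \frac{17}{16}]$, the clock of a good agent satisfies (a), and hence \eqref{eq:gaps}.
Expectations concerning agent $i$ will be conditional on $\theta_{i + 1}, \ldots, \theta_k$, which determine $G_i$.
Thus $\Exp E_i(t) = 0$ for every $t$.
The working times of a good agent $i$ satisfy $\Exp \sum_r g(x_r) = \int g P_i'$, so Lemma~\ref{lem:error} applies to them, and also to their reflection $(t - x_{-r})_{r \in \Zset}$ for any $t$.

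\subparagraph*{All Agents Are Good}
Fix $j$ and $t$.
Each of the two numbers $G_j'(t)$ and $(G_j(t + b_j) - G_j(t))/\sigma_j$ can be written as $-\sum_{i > \max\{j, B\}} Y_i$, where
\begin{equation*}
Y_i = \sum_{\Omega \leq 1/\sigma_i} (f_{i, \Omega} * E_i)'(t),
\qquad
\hat f_{i, \Omega} = \chi_\Omega \cdot \frac{\gamma_j}{Q_j^2 R_{< i}} \cdot q,
\end{equation*}
with $q = 1$ for the first number and $q = (e(b_j \omega) - 1)/(2 \pi \iu \omega \sigma_j)$ for the second.
Use the relation $\prec$ with $\gamma = \gamma_i$.
We have $\chi_\Omega \prec 1$, and \eqref{eq:calculus} applies to all agents up to $i$, since their tolerances are at least $\sigma_i$.
In particular, $1/R_{< i} \prec 1/R_{< i}$, and $\gamma_j q \prec Q_j$ for both choices of $q$.
Therefore
\begin{equation*}
\hat f_{i, \Omega} \prec \frac{1}{Q_j R_{< i}}.
\end{equation*}

If $i$ is not good, then $Y_i = 0$.
Otherwise, the derivative of $E_i$ consists of a unit mass at each working time $x_r$, minus $P_i'$.
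So $(f_{i, \Omega} * E_i)'(t)$ equals $Z - \Exp Z$, where $Z = \sum_r f_{i, \Omega}(t - x_r)$.
Lemma~\ref{lem:error}, the Cauchy--Schwarz inequality, and \eqref{eq:load} now give
\begin{equation*}
|Y_i| \lesssim \int_U \frac{1}{Q_i Q_j R_{< i}} \leq \eta.
\end{equation*}
As there are $L + 1$ bands and $R_{\leq i} \leq 2 R_{< i}$, they also give
\begin{equation*}
\Exp Y_i^2 \lesssim L \int_U \frac{R_i}{Q_j^2 R_{< i}^2}
\leq 2 L \int_U \frac{1}{Q_j^2} \Bigl( \frac{1}{R_{< i}} - \frac{1}{R_{\leq i}} \Bigr).
\end{equation*}
Summed over $i > \max\{j, B\}$, the right-hand side telescopes to at most $2 L \eta = 2c/L$, by \eqref{eq:load}.
The $Y_i$, in decreasing order of $i$, are martingale differences.
Hence, if $c$ is small enough, \eqref{eq:freedman} shows that $|\sum_i Y_i| \geq \frac1{16}$ with probability at most $n^{-10}$.

We exclude these events for both numbers, all $j$, and all $8n^2$ points $t$ of the \emph{grid} $\frac{1}{4n}\Zset$ modulo $2n$.
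As a function of $t$, each of the two numbers is a trigonometric polynomial $F$ with frequencies at most $n/2$.
By Bernstein's inequality $\sup |F'| \leq \pi n \sup |F|$, its supremum is at most twice its maximum on the grid, and hence at most $\frac18$.
So all agents are good, and (a) holds.

\subparagraph*{The Remaining Error Is Small}
Let $H_i = E_i - \varphi_{\sigma_i} * E_i$.
When all agents are good, \eqref{eq:partition} shows that $\sum_i \lfloor P_i(t) \rfloor - \rho t$ differs by a constant from
\begin{equation}\label{eq:residual}
\sum_i G_i + \sum_i E_i = \sum_{i \leq B} E_i + \sum_{i > B} H_i + \sum_{i > B} \varphi * E_i.
\end{equation}
The first sum on the right is $O(B)$.

For the second sum, note that $H_i(t)$ is $O(1)$ and has mean zero.
For a good agent, $E_i(t) - E_i(t - z)$ has variance at most $|P_i(t) - P_i(t - z)| \leq 2|z|$.
Since $\int \varphi_{\sigma_i} = 1$, it follows that
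$\Exp H_i(t)^2 \lesssim \int |\varphi_{\sigma_i}(z)| \, |z| \, dz \lesssim \sigma_i$.
By \eqref{eq:freedman}, the second sum is $O(L^4)$ at any given grid point, except with probability $n^{-10}$.
We exclude these events as well.
In all, we have excluded at most $24 n^3$ events of probability at most $n^{-10}$ each, so some choice of the $\theta_i$ avoids them all.

For the third sum, we claim that $(\varphi * E_i)' = O(\sigma_i)$.
Let $\Delta(t) = E_i(t + b_i) - E_i(t)$.
This is the number of working times of $i$ in $(t, t + b_i]$, minus $P_i(t + b_i) - P_i(t) = 1 + O(\sigma_i)$.
By \eqref{eq:gaps}, that number is always $O(1)$, and equals $1$ unless $t$ is within $9 \sigma_i$ of a working time.
So $|\Delta|$ has integral $O(\sigma_i)$ over every unit interval.
Now $(\varphi * E_i)' = \psi * \Delta$, where
$\hat\psi(\omega) = 2 \pi \iu \omega \hat\varphi(\omega)/(e(b_i \omega) - 1)$.
On $[-\frac14, \frac14]$, the denominator has only a simple zero at $0$, so $\hat\psi$ is smooth and $|\psi(x)| \lesssim 1/(1 + x^2)$, uniformly in $b_i \in [1, 2]$.
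The claim follows.

Thus \eqref{eq:residual} changes by $O(L^4)$ between any two grid points at distance at most $4$.
Since $\sum_i \lfloor P_i \rfloor$ is monotone and $\rho \leq 2n$, passing from grid points to arbitrary $t$ and $t'$ adds an error of $O(L^4)$.
This proves (b).
\qed

\section{Unschedulable Instances (Proof of Theorems~\ref{thm:lower} and \ref{thm:packing}(2))}
\label{sec:lower}

Let $\kappa = 1$ for covering and $\kappa = -1$ for packing.
Both statements follow from the next lemma, applied with $\varepsilon/2$ in place of $\varepsilon$ and with the power of two in $[2m, 4m)$ in place of $m$.

\begin{lemma}\label{lem:instance}
Let $0 < \varepsilon < \frac12$.
For every sufficiently large $m = 2^M$, there is an unschedulable instance $A$ with integer periods $\geq m/2$ and $\kappa \cdot (\density(A) - 1) \geq M^{1/2 - \varepsilon}/m$.
\end{lemma}

The instance has $N = \Theta(M/\log M)$ groups of agents whose periods differ from $m$ by widely different amounts.
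If the days are written in rows of length $m$, these groups drift across the rows at widely different speeds.
Each group causes a fluctuation of constant size in the workload.
We will show that the fluctuations cannot cancel, so that a reserve of about $\sqrt N$ agents is needed.

\subsection{The Instance and Its Counting Functions}
\label{sec:instance}

Let $\Lambda$ be the power of two in $[M^5, 2M^5)$, and let
\begin{equation*}
N = \Bigl\lfloor \frac{M}{2 \log_2 \Lambda} \Bigr\rfloor,
\qquad
s = \lfloor N^{1/2 - \varepsilon/2} \rfloor,
\qquad
h = \lceil N/2 \rceil + s + 1.
\end{equation*}
For large $M$ we have $s \geq M^{1/2 - \varepsilon}$ and $h \leq N \leq M$.
For $\ell \in [N]$, define the positive integers $\delta_\ell = m/\Lambda^{2\ell}$ and $\mu_\ell = \Lambda^{2\ell}/2$, so that $\mu_\ell \delta_\ell = m/2$.
Group $\ell$ consists of $\mu_\ell$ agents with period $a_\ell = m + \kappa \delta_\ell$.
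These groups have at most $\frac23 m$ agents in total.
We add a group $N + 1$ with period $a_{N + 1} = m$, whose size $\mu_{N + 1}$ brings the number of agents to $m + \kappa h$.
As $1/a_\ell = 1/m - \kappa \delta_\ell/(m a_\ell)$, the resulting instance $A$ satisfies
\begin{equation*}
\kappa \cdot (\density(A) - 1) = \frac1m \Bigl( h - \sum_{\ell \in [N]} \frac{m}{2 a_\ell} \Bigr) \geq \frac{s}{m}.
\end{equation*}
It remains to show that $A$ is unschedulable, so suppose that it has a schedule.

Let $c_\ell(t, d)$ be the number of days in $(t - d, t]$ assigned to group $\ell$.
For $\ell \in [N + 1]$ and $t \in \Zset$, define
\begin{equation*}
W_\ell(t) = \kappa \bigl( \mu_\ell - c_\ell(t, m) \bigr),
\qquad
I_\ell(t) = \kappa \bigl( \mu_\ell - c_\ell(t, a_\ell) \bigr),
\qquad
F_\ell = W_\ell - I_\ell.
\end{equation*}
The frequency condition implies $I_\ell \geq 0$; for covering, $I_\ell$ counts the agents that have rested long enough but stay idle.
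We have $F_{N + 1} = 0$.
For $\ell \in [N]$, the value $F_\ell(t)$ is the number of days assigned to group $\ell$ in a window of $\delta_\ell$ days, namely $(t - m - \delta_\ell, t - m]$ for covering and $(t - m, t - m + \delta_\ell]$ for packing.
Since each day is assigned to exactly one group,
\begin{equation}\label{eq:total}
\sum_{\ell \in [N + 1]} W_\ell = h.
\end{equation}
Hence $W_\ell$, $I_\ell$ and $F_\ell$ all take integer values in $[0, h]$.

We view these functions on the $m \times m$ array of days $t = r m + x$, with row $r$ and column $x$ in $\{0, \ldots, m - 1\}$.
Norms $\|\cdot\|_p$ refer to the uniform probability measure on this array.
For $\ell \in [N]$, the sum of $F_\ell$ over a row is a sum of $\delta_\ell$ numbers of the form $c_\ell(t, m)$, each within $h$ of $\mu_\ell$.
So
\begin{equation}\label{eq:rows}
\text{the average of $F_\ell$ over each row is within $h \delta_\ell/m$ of $\tfrac12$}.
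\end{equation}
Averaging \eqref{eq:total} therefore yields
\begin{equation}\label{eq:idle}
\sum_{\ell \in [N + 1]} \|I_\ell\|_1 \leq h - \frac N2 + \frac{2h}{\Lambda^2} \leq s + 2.
\end{equation}

\subsection{Separating the Groups (Proof of Lemma~\ref{lem:instance})}
\label{sec:separating}

For powers of two $X, J \leq m$, let $\mathsf A_X$ be the operator that averages within each row over aligned blocks of $X$ columns, and let $\mathsf A'_J$ average within each column over aligned blocks of $J$ rows.
For $X, J \in \{2, 4, \ldots, m\}$, let $d_X = \mathsf A_{X/2} - \mathsf A_X$ and $d'_J = \mathsf A'_{J/2} - \mathsf A'_J$, and let also $d'_{2m} = \mathsf A'_m$.
Every function $f$ on the array then has the Haar decomposition
\begin{equation*}
f = \mathsf A_m f + \sum_{X, J} d_X d'_J f,
\end{equation*}
with $O(M^2)$ terms.
We use the classical unconditionality of the two-parameter Haar system:
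for each $p \in (1, \infty)$, there is $C_p$, independent of $m$, such that
\begin{equation}\label{eq:unconditional}
\Bigl\| \sum_{X, J} \lambda_{X, J} \, d_X d'_J f \Bigr\|_p \leq C_p \|f\|_p
\qquad \text{whenever all $|\lambda_{X, J}| \leq 1$}.
\end{equation}
(Apply the one-parameter theorem \cite{Pal32, Bur66} in each variable with random signs.
By Khintchine's inequality, $\|f - \mathsf A_m f\|_p$ is then comparable to the $L^p$ norm of $(\sum_{X, J} |d_X d'_J f|^2)^{1/2}$, which the coefficients $\lambda_{X, J}$ do not increase.)

Think of $X/J$ as a speed, in columns per row.
By Lemma~\ref{lem:haar} below, $W_\ell$ has almost no components much slower than $\delta_\ell$, and $F_\ell$ has almost none much faster.
Precisely, for $\ell \in [N]$,
\begin{equation}\label{eq:small}
\|d_X d'_J W_\ell\|_1 \lesssim \frac{h}{\Lambda} \ \text{ if } \frac XJ \leq \frac{\delta_\ell}{\Lambda},
\qquad
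\|d_X d'_J F_\ell\|_1 \lesssim \frac{h}{\Lambda} \ \text{ if } \frac XJ \geq \Lambda \delta_\ell.
\end{equation}
Let $\Pi_\ell$ be the sum of the $d_X d'_J$ with $\delta_\ell/\Lambda \leq X/J < \Lambda \delta_\ell$, and let $\Sigma_\ell$ be the sum of those with $X/J < \delta_\ell/\Lambda$.
Note that $\delta_\ell/\Lambda = \Lambda \delta_{\ell + 1}$ for $\ell < N$.
Write $f \approx g$ if $\|f - g\|_1 \lesssim N M^2 h/\Lambda$.

By \eqref{eq:rows} and \eqref{eq:small}, we have $F_\ell - \frac12 \approx \Pi_\ell F_\ell + \Sigma_\ell F_\ell$ and
\begin{equation*}
\Sigma_\ell F_\ell = \Sigma_\ell W_\ell - \Sigma_\ell I_\ell \approx - \Sigma_\ell I_\ell.
\end{equation*}
To find $\Pi_\ell F_\ell$, rewrite \eqref{eq:total} as
\begin{equation*}
\sum_{j < \ell} W_j + F_\ell + \sum_{j > \ell} F_j + \sum_{j \geq \ell} I_j = h,
\end{equation*}
and apply $\Pi_\ell$.
The constant $h$ disappears, and the first two sums become $\approx 0$ by \eqref{eq:small}.
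Altogether,
\begin{equation*}
F_\ell - \tfrac12 \approx - \Sigma_\ell I_\ell - \sum_{j = \ell}^{N + 1} \Pi_\ell I_j.
\end{equation*}

Multiply this by an arbitrary sign $\xi_\ell \in \{\pm 1\}$ and sum over $\ell \in [N]$.
The errors add up to $O(N^2 M^2 h/\Lambda) = O(1)$, so
\begin{equation}\label{eq:signed}
\Bigl\| \sum_{\ell \in [N]} \xi_\ell (F_\ell - \tfrac12) \Bigr\|_1 \leq \sum_{j \in [N + 1]} \|T_j I_j\|_1 + O(1),
\qquad
T_j = \xi_j \Sigma_j + \sum_{\ell \leq j} \xi_\ell \Pi_\ell,
\end{equation}
where we take $\xi_{N + 1} = 0$.
The terms of $T_j$ involve disjoint ranges of $X/J$, so \eqref{eq:unconditional} applies to $T_j$.
Choose $p$ with $1 - 1/p = \varepsilon/8$.
Since $0 \leq I_j \leq h$,
\begin{equation*}
\|T_j I_j\|_1 \leq \|T_j I_j\|_p \leq C_p \|I_j\|_p \leq C_p \, h^{1 - 1/p} \|I_j\|_1^{1/p}.
\end{equation*}
By H\"older's inequality and \eqref{eq:idle}, the right-hand side of \eqref{eq:signed} is therefore at most
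\begin{equation*}
C_p \bigl( h (N + 1) \bigr)^{\varepsilon/8} (s + 2) + O(1) \lesssim C_p N^{1/2 - \varepsilon/4}.
\end{equation*}
On the other hand, $F_\ell$ is integer-valued, so $|F_\ell - \frac12| \geq \frac12$ everywhere.
By Khintchine's inequality, the average of the left-hand side of \eqref{eq:signed} over all choices of signs is $\gtrsim \sqrt N$.
This is a contradiction for large $M$.
\qed

\begin{lemma}\label{lem:haar}
For $\ell \in [N]$, we have $\|d_X d'_J W_\ell\|_1 \lesssim X/(J \delta_\ell)$ for all $X$ and $J$, and $\|d_X d'_J F_\ell\|_\infty \lesssim h J \delta_\ell/X$ for all $X$ and all $J \leq m$.
\end{lemma}

\begin{proof}
We drop the subscript $\ell$.
Let $y(t)$ be $1$ if day $t$ is assigned to the group, and $0$ otherwise.
Then
\begin{equation}\label{eq:step}
W(t) - W(t - 1) = \kappa \bigl( y(t - m) - y(t) \bigr).
\end{equation}

For the first bound, let $g(x)$ be the average of $W(r m + x)$ over a block $r_0 \leq r < r_0 + J$ of rows.
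Summing \eqref{eq:step} over these rows gives
\begin{equation*}
J \, |g(x) - g(x - 1)| \leq y\bigl((r_0 - 1) m + x\bigr) + y\bigl((r_0 + J - 1) m + x\bigr).
\end{equation*}
Any $m$ consecutive days include at most $\mu + h \leq 2\mu$ days of the group, so the total variation of $g$ is at most $4\mu/J$.
On each aligned block of $X$ columns, $|d_X g|$ is at most the variation of $g$ within that block.
Hence $\|d_X \mathsf A'_J W\|_1 \leq (X/m) \cdot 4\mu/J = 2X/(J \delta)$.
The same holds with $J/2$ in place of $J$, and the bound for $d'_J$ follows.

For the second bound, recall that $F(t)$ is the sum of $y$ over a window of $\delta$ days.
Summing \eqref{eq:step} over the window for $F(t + m)$, we get
\begin{equation*}
F(t + m) - F(t) = \kappa \bigl( W(t') - W(t' + \delta) \bigr),
\end{equation*}
where $t' = t - \delta$ for covering and $t' = t$ for packing.
The sum of this over $X$ consecutive values of $t$ telescopes, and is at most $h \delta$ in absolute value.
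So $\mathsf A_X F$ changes by at most $h \delta/X$ from one row to the next, and $|d'_J \mathsf A_X F| \leq h J \delta/X$.
Applying this with both $X$ and $X/2$ gives the bound for $d_X$.
\end{proof}

\end{document}
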